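\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Se}{(\mathcal{S}_\varepsilon)}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\Large\bf Positive solutions and spikes of a critical two-component elliptic system in $\R^4$: the optimal range of the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:} We study the system
\[
-\ve^2\Delta u_i+\lambda_iu_i=\mu_iu_i^3+\alpha_iu_i^{p-1}+\beta u_j^2u_i,\qquad 0<u_i\in H^1_0(\Omega),\qquad \{i,j\}=\{1,2\},
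\]
in a bounded domain $\Omega\subset\R^4$, with $\ve,\lambda_i,\mu_i,\alpha_i>0$ and $2<p<4$. We prove that a least energy positive solution exists for every $\beta\le\min\{\mu_1,\mu_2\}$, without any smallness condition on $\ve$ or $\alpha_i$. This range is optimal: for each larger $\beta$ there are $\lambda_i,\alpha_i$ for which the system has no positive solution in a ball, however small $\ve$ is. We also determine the profile and the location of the spikes as $\ve\to0^+$. In the repulsive case $\beta$ may tend to $-\infty$ at any rate, and the law locating the spikes changes when $|\beta|$ is exponentially large in $1/\ve$.

\vspace{4mm}\noindent{\bf Keywords:} Elliptic system; Critical exponent; Least energy solution; Nonexistence; Spike.

\section{Introduction}

This paper is concerned with the system
\[
\left\{\begin{aligned}
&-\ve^2\Delta u_1+\lambda_1u_1=\mu_1u_1^3+\alpha_1u_1^{p-1}+\beta u_2^2u_1&&\text{in }\Omega,\\
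&-\ve^2\Delta u_2+\lambda_2u_2=\mu_2u_2^3+\alpha_2u_2^{p-1}+\beta u_1^2u_2&&\text{in }\Omega,\\
&u_1,u_2>0\ \text{ in }\Omega,\qquad u_1=u_2=0\ \text{ on }\partial\Omega.
\end{aligned}\right.\tag{$\mathcal S_\ve$}
\]
Here $\Omega\subset\R^4$ is a bounded domain, $\ve,\lambda_i,\mu_i,\alpha_i>0$, $\beta\in\R$ and $2<p<4$. Solutions are understood in $H_0^1(\Omega)\times H^1_0(\Omega)$.

In dimension at most three and with $\alpha_1=\alpha_2=0$, such systems describe standing waves of a binary Bose--Einstein condensate \cite{EGBB}. The two species attract each other if $\beta>0$ and repel each other if $\beta<0$. Solvability depends on $\beta$, and it can fail when $\beta$ lies between $\mu_1$ and $\mu_2$ \cite{BW,S}.

In dimension four the cubic terms have critical growth. Chen and Zou \cite{CZ} obtained least energy positive solutions when $\alpha_i=0$ and $\lambda_i<0$; see also \cite{PT,GLLM}. When $\lambda_i>0$ and $\alpha_i=0$, the Pohozaev identity rules out solutions in star-shaped domains, which is the reason for the terms $\alpha_iu_i^{p-1}$. These terms have lower order than the coupling. If $\beta<-\sqrt{\mu_1\mu_2}$, the quartic part of the energy is indefinite, and the usual bound for Palais--Smale sequences is lost. The same restriction on $\beta$ appears in \cite{PY} for a related system in higher dimensions.

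The limit $\ve\to0^+$ was analysed for a single equation in \cite{NW,dPF,BZZ}, and for the subcritical system by Lin and Wei \cite{LW}; see \cite{CS} for sign-changing spikes. The work closest to ours is that of Wu and Zou \cite{WZ}. They solved $\Se$ for small $\ve$ in three cases:
\begin{itemize}
\item $\beta$ is large;
\item $-\sqrt{\mu_1\mu_2}\le\beta<\beta_0$, for some $\beta_0\in(0,\min\{\mu_1,\mu_2\})$;
\item $\beta<-\sqrt{\mu_1\mu_2}$ and $\alpha_1,\alpha_2$ are small.
\end{itemize}
They also described the spikes in these cases, and suggested that the smallness of $\alpha_i$ is only technical. We remove the restrictions on $\alpha_i$ and $\ve$, and find the best constant in place of $\beta_0$.

The energy of $\Se$ is
\[
J_\ve(u)=\int_\Omega\sum_{i=1}^2\Big(\frac{\ve^2}2|\nabla u_i|^2+\frac{\lambda_i}2u_i^2-\frac{\mu_i}4(u_i^+)^4-\frac{\alpha_i}p(u_i^+)^p\Big)-\frac\beta2\int_\Omega(u_1^+u_2^+)^2 .
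\]
A \emph{least energy positive solution} minimizes $J_\ve$ among the solutions with two positive components. Let $S$ be the best Sobolev constant in $\R^4$, and let $d_i$ be the ground state energy of
\begin{equation}\label{scalar}
-\Delta w+\lambda_iw=\mu_iw^3+\alpha_iw^{p-1},\qquad 0<w\in H^1(\R^4).
\end{equation}
Since $0<d_i<S^2/(4\mu_i)$ (see the Appendix), we may set
\[
\bar\mu=\frac{S^2}{4\min\{d_1,d_2\}}>\max\{\mu_1,\mu_2\},\qquad \beta_1=\bar\mu+\sqrt{(\bar\mu-\mu_1)(\bar\mu-\mu_2)} .
\]

\begin{theorem}\label{T1}
Let $\Omega$ be any bounded domain and let $\ve,\lambda_i,\mu_i,\alpha_i>0$. If $\beta\le\min\{\mu_1,\mu_2\}$ or $\beta\ge\beta_1$, then $\Se$ has a least energy positive solution.
\end{theorem}

\begin{theorem}\label{T2}\quad
\begin{enumerate}
\item[$(a)$] Let $\mu_1<\beta\le\mu_2$ and $\lambda_1-\lambda_2\ge\max_{\tau\ge0}\big(\alpha_1\tau^{p-2}-(\beta-\mu_1)\tau^2\big)$. Then $\Se$ has no solution, for any $\Omega$ and $\ve$.
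\item[$(b)$] Let $\Omega$ be a ball, $\beta>\max\{\mu_1,\mu_2\}$ and $\lambda_2>\lambda_1$. Let $\alpha_2$ be so small that
\begin{equation}\label{al2}
\alpha_2\tau^{p-2}\le\lambda_2-\lambda_1+\tfrac12(\beta-\mu_2)\tau^2\quad\text{for all }\tau\ge0 .
\end{equation}
Then there is $\alpha_*$ such that $\Se$ has no solution for $\alpha_1\ge\alpha_*$ and $0<\ve\le1$.
\end{enumerate}
\end{theorem}

\begin{remark}\quad
\begin{enumerate}
\item[$(a)$] Together, the two theorems give a characterization: \emph{$\Se$ is solvable for all $\Omega,\lambda_i,\alpha_i$ and all $\ve$ (or just all small $\ve$) if and only if $\beta\le\min\{\mu_1,\mu_2\}$.}
\item[$(b)$] As $\alpha_1,\alpha_2\to0$ we have $d_i\to S^2/(4\mu_i)$, so $\beta_1\to\max\{\mu_1,\mu_2\}$. Hence, if $\mu_1<\mu_2$, $\lambda_1>\lambda_2$ and $\beta$ is fixed, then for all small $\alpha_i$ the system is solvable exactly when $\beta\notin(\mu_1,\mu_2]$. For arbitrary fixed $\lambda_i,\alpha_i$ we do not determine which $\beta\in(\min\{\mu_1,\mu_2\},\beta_1)$ admit a solution.
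\item[$(c)$] For $\beta<-\sqrt{\mu_1\mu_2}$ we bound Palais--Smale sequences by a nonlinear test function, in the spirit of the theory of indefinite nonlinearities \cite{AT}. Both components are kept nontrivial by invariant sets of a descending flow, an idea used for such systems in \cite{LLW}. The compactness thresholds and the functions used to test them follow \cite{BN,CZ,WZ}. Theorem \ref{T2}$(a)$ is the integral obstruction of \cite{BW,S,CZ}. Part $(b)$ lies beyond that obstruction and needs a blow-up analysis.
\end{enumerate}
\end{remark}

We turn to the limit $\ve\to0^+$. For $\beta<-\sqrt{\mu_1\mu_2}$ the least energy positive solutions need not be spikes, even if $\alpha_i$ is small (Remark \ref{plateau}). For $\beta<0$ we therefore put
\[
m_{\ve,\beta}=\inf_{v_1\ne0,\,v_2\ne0}\ \sup_{t_1,t_2\ge0}J_\ve(t_1v_1,t_2v_2),
\]
and call a solution $u$ of $\Se$ a \emph{minimax solution} if
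\[
J_\ve(u)=\sup_{t_1,t_2\ge0}J_\ve(t_1u_1,t_2u_2)=m_{\ve,\beta}.
\]
For $-\sqrt{\mu_1\mu_2}\le\beta<0$ and small $\ve$, these are exactly the least energy positive solutions. In the next two theorems $\partial\Omega$ is Lipschitz, $\ve_n\to0^+$, and $x_i^n$ is a maximum point of $u_i^n$.

\begin{theorem}\label{T3}\quad
\begin{enumerate}
\item[$(a)$] There is $\ve_0>0$ such that a minimax solution exists for all $\ve<\ve_0$ and all $\beta<0$. Let $\beta_n<0$ be arbitrary and let $u^n$ be a minimax solution for $(\ve_n,\beta_n)$. Along a subsequence, $u_i^n(x_i^n+\ve_n\,\cdot)$ converges in $H^1(\R^4)$ to a ground state of \eqref{scalar}, for $i=1,2$.
\item[$(b)$] Let $0<\beta\le\min\{\mu_1,\mu_2\}$ or $\beta\ge\beta_1$, and let $u^n$ be a least energy positive solution for $\ve_n$. Then $|x_1^n-x_2^n|/\ve_n\to0$. Along a subsequence, $u^n(x_1^n+\ve_n\,\cdot)$ converges in $H^1(\R^4)^2$ to a least energy positive solution of the system in $\R^4$ with $\ve=1$.
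\end{enumerate}
\end{theorem}

To locate the spikes, put $a_i=\sqrt{\lambda_i}$ and label the components so that $a_1\le a_2$. For $\kappa\in[0,+\infty]$ and $P_1,P_2\in\overline\Omega$ define
\begin{gather*}
\Theta_\kappa(l)=\max\Big\{\frac{a_1a_2}{a_1+a_2}\,l,\ a_1l-\frac{a_1}{a_2}\kappa\Big\},\\
\varphi_\kappa(P_1,P_2)=\min\big\{a_1\dist(P_1,\partial\Omega),\ a_2\dist(P_2,\partial\Omega),\ \Theta_\kappa(|P_1-P_2|)\big\}.
\end{gather*}

\begin{theorem}\label{T4}\quad
\begin{enumerate}
\item[$(a)$] In Theorem \ref{T3}$(a)$, suppose that $\frac{\ve_n}2\ln|\beta_n|\to\kappa\in[0,+\infty]$. Then
\[
\lim_{n\to\infty}\varphi_\kappa(x_1^n,x_2^n)=\max_{\overline\Omega\times\overline\Omega}\varphi_\kappa=-\lim_{n\to\infty}\frac{\ve_n}2\ln\big(\ve_n^{-4}m_{\ve_n,\beta_n}-d_1-d_2\big).
\]
\item[$(b)$] In Theorem \ref{T3}$(b)$, $\dist(x_i^n,\partial\Omega)\to\max_{P\in\Omega}\dist(P,\partial\Omega)$ for $i=1,2$.
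\end{enumerate}
\end{theorem}

\begin{remark}
A fixed $\beta<0$ corresponds to $\kappa=0$, and $\varphi_0$ is the function found in \cite{LW,WZ}. For large $\kappa$ the problem becomes one of packing two disjoint balls, of the kind that governs least energy nodal solutions \cite{NoW,DSW}. Theorem \ref{T4} gives the transition between the two regimes. As in \cite{dPF,BZZ,WZ}, no nondegeneracy of the limit profile is needed. We do not use symmetrization either: the lower energy bound comes from Lemma \ref{key} and the fundamental solution of $-\Delta+\lambda_i$.
\end{remark}

\noindent{\bf Notations.} We write $|\cdot|_q$ for the $L^q$ norm, $w^\pm=\max\{\pm w,0\}$, $B_r(x)$ for a ball, and $c,C$ for positive constants. Always $\{i,j\}=\{1,2\}$, and
\begin{gather*}
\one=(1,1),\qquad \Sigma=[0,\infty)^2,\qquad b_i=\frac{S^2}{4\mu_i},\qquad \Omega_\ve=\ve^{-1}\Omega,\\
q(s)=\mu_1s_1^2+\mu_2s_2^2+2\beta s_1s_2,\qquad f_i(\tau)=\mu_i(\tau^+)^3+\alpha_i(\tau^+)^{p-1}.
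\end{gather*}
The quoted results (F1)--(F5) are stated in the Appendix.

\section{The existence result}

Replacing $u(x)$ by $u(\ve x)$, we take $\ve=1$ and work in $\Omega_\ve$. Let $D$ be a bounded domain or $\R^4$. We regard $\cH(D)=H_0^1(D)^2$ as a subspace of $\cH(\R^4)$, with
\[
\|u\|^2=\|u_1\|_1^2+\|u_2\|_2^2,\qquad \|w\|_i^2=|\nabla w|_2^2+\lambda_i|w|_2^2.
\]
Put $M_i(u)=\mu_i|u_i^+|_4^4$, $L_i(u)=\alpha_i|u_i^+|_p^p$, $L=L_1+L_2$, $I(u)=|u_1^+u_2^+|_2^2$, and
\[
E_i(u_i)=\tfrac12\|u_i\|_i^2-\tfrac14M_i-\tfrac1pL_i,\qquad J(u)=E_1(u_1)+E_2(u_2)-\tfrac\beta2I(u).
\]
The derivative $J'$ is Lipschitz on bounded sets, uniformly in $D$. Since $J'(u)u^-=-\|u^-\|^2$, critical points are nonnegative, and a Palais--Smale (PS) sequence may be replaced by its positive part. By (F1) and the strong maximum principle, each component of a critical point is either zero, or positive and of class $C^2$.

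Let $G_i(u)=\|u_i\|_i^2-M_i-L_i-\beta I$, so that $G:=G_1+G_2=J'(u)u$, and let
\[
Q_u(s)=M_1s_1^2+M_2s_2^2+2\beta Is_1s_2 .
\]
By H\"older's inequality, $Q_u\ge0$ on $\R^2$ when $|\beta|\le\sqrt{\mu_1\mu_2}$. We have
\begin{align}
J-\tfrac12G&=\tfrac14Q_u(\one)+(\tfrac12-\tfrac1p)L,\label{id2}\\
J-\tfrac1pG&=(\tfrac12-\tfrac1p)\|u\|^2+(\tfrac1p-\tfrac14)Q_u(\one),\label{idp}\\
J-\tfrac14G&=\tfrac14\|u\|^2-(\tfrac1p-\tfrac14)L.\label{id4}
\end{align}
The fibering map $\Phi_u(s)=J(\sqrt{s_1}u_1,\sqrt{s_2}u_2)$, $s\in\Sigma$, satisfies
\begin{equation}\label{fib}
\Phi_u(s)=J(u)+\frac12\sum_iG_i(u)(s_i-1)-\frac14Q_u(s-\one)-\sum_iL_i(u)\,\omega(s_i).
\end{equation}
Here $\omega(\tau)=\frac1p(\tau^{p/2}-1)-\frac12(\tau-1)$ is convex, and $\omega(\tau)\ge c_R(\tau-1)^2$ on $[0,R]$. From $\tau^p\le\eta\tau^2+C_\eta\tau^4$ and the Sobolev inequality we also get
\begin{equation}\label{low}
w\ne0,\quad \|w\|_i^2\le K\int f_i(w)w\quad\Longrightarrow\quad |w^+|_4\ge c_K>0 .
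\end{equation}

Set $\Psi(u)=\sup_\Sigma\Phi_u$ and $\widetilde\Psi(u)=\sup_{\tau\ge0}J(\tau u)$, and define in $D$
\[
m(D)=\inf_{u_1\ne0,\,u_2\ne0}\Psi(u),\qquad \widetilde m(D)=\inf_{u\ne0}\widetilde\Psi(u),\qquad d_i(D)=\inf_{w\ne0}\sup_{\tau\ge0}E_i(\tau w).
\]
The corresponding Nehari sets are
\begin{gather*}
\cN(D)=\{u:u_1\ne0,\ u_2\ne0,\ G_1(u)=G_2(u)=0\},\\
\widetilde\cN(D)=\{u\ne0:G(u)=0\},\qquad \cM_i(D)=\{w\ne0:E_i'(w)w=0\}.
\end{gather*}
Note that $d_i(D)\ge d_i(\R^4)=d_i$. The levels $\widetilde m(D)$ and $d_i(D)$ are treated in Proposition \ref{PA}.

Let $\chi\in C_c^\infty(D;[0,1])$ be equal to $1$ near $x_0\in D$, and let $v_\sigma=2\sqrt2\,\sigma\chi/(\sigma^2+|x-x_0|^2)$. As $\sigma\to0$ (see \cite{BN}),
\begin{gather*}
|\nabla v_\sigma|_2^2=S^2+O(\sigma^2),\qquad |v_\sigma|_4^4=S^2+O(\sigma^4),\\
|v_\sigma|_2^2=O(\sigma^2|\ln\sigma|),\qquad |v_\sigma|_p^p\ge c\sigma^{4-p}.
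\end{gather*}
Let $T\ne\{0\}$ be a closed cone in $\Sigma$ with $q>0$ on $T\setminus\{0\}$. For small $\sigma$,
\begin{equation}\label{test}
\sup_T\Phi_{(v_\sigma,v_\sigma)}\le S^2\max_{s\in T}\Big(\frac{s_1+s_2}2-\frac{q(s)}4\Big)-c\sigma^{4-p},
\end{equation}
because the supremum is attained with $c\le|s|\le C$, and $\sigma^2|\ln\sigma|=o(\sigma^{4-p})$. In particular, $\max_{\tau\ge0} E_i(\tau v_\sigma)\le b_i-c\sigma^{4-p}$.

The following lemma is used both for existence and for the location of the spikes.

\begin{lemma}\label{key}
Let $u\in\cH(D)$ satisfy
\begin{equation}\label{star}
\|u\|\le K,\qquad \Phi_u(s)\le J(u)-K^{-1}|s-\one|^2\quad\text{for all }s\in\Sigma .
\end{equation}
There are $\tau_0,C>0$, depending only on $K$ and the coefficients, such that
\begin{enumerate}
\item[$(i)$] $\Psi(v)\le J(u)+J'(u)(v-u)+C\|v-u\|^2$ whenever $\|v-u\|\le\tau_0$;
\item[$(ii)$] $\|J'(u)\|_{\cH(D)^*}^2\le C\,(J(u)-m(D))$.
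\end{enumerate}
If \eqref{star} is assumed only for $s_1=s_2$, the same holds with $\widetilde\Psi$ and $\widetilde m(D)$. The analogous statement holds for $E_i$ and $d_i(D)$.
\end{lemma}

\begin{proof}
Let $\xi=|s-\one|$ and $\tau=\|v-u\|\le1$. The difference $\Phi_v(s)-J(v)$ is a linear combination of $\|v_i\|_i^2$, $M_i(v)$, $L_i(v)$ and $I(v)$, with coefficients $O(\xi+\xi^2)$. These functionals are Lipschitz on bounded sets. So, for small $\tau$,
\[
\Phi_v(s)-J(v)\le-K^{-1}\xi^2+C\tau(\xi+\xi^2)\le C'\tau^2 .
\]
As $J'$ is Lipschitz on bounded sets, $(i)$ follows.

Taking $s=(0,1)$ and $s=(1,0)$ in \eqref{star} gives $\|u_i\|_i\ge c$. Hence, after decreasing $\tau_0$, we have $\Psi(v)\ge m(D)$ in $(i)$. Moving from $u$ in the direction $-\nabla J(u)$ we obtain
\[
\tau\|J'(u)\|\le J(u)-m(D)+C\tau^2\quad\text{for }0\le\tau\le\tau_0 .
\]
Since $\|J'(u)\|\le C$, we may take for $\tau$ a small fixed multiple of $\|J'(u)\|$. This gives $(ii)$. The other two cases are proved in the same way, using $s=0$ to bound the norm of $u$ from below.
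\end{proof}

We first consider $0<\beta\le\min\{\mu_1,\mu_2\}$. Choose $k\in\Sigma$ with
\[
\mu_1k_1+\beta k_2=\beta k_1+\mu_2k_2=1 .
\]
Explicitly, $k=(\mu_2-\beta,\mu_1-\beta)/(\mu_1\mu_2-\beta^2)$, or $k=(1/\beta,0)$ if $\beta=\mu_1=\mu_2$. Put $A=\frac14(k_1+k_2)S^2$. Since $\beta(k_1+k_2)\le1$, we have $4\beta A\le S^2$.

\begin{lemma}\label{att}
Let $0<\beta\le\min\{\mu_1,\mu_2\}$. Then
\[
m(D)=\inf_{\cN(D)}J<\min\{A,\ d_1(D)+d_2(D)\}.
\]
Given $A'<A$, every $u\in\cN(D)$ with $J(u)\le A'$ satisfies $M_1,M_2,L\ge c$ and \eqref{star}, with constants independent of $u$ and $D$.
\end{lemma}

\begin{proof}
The point $k$ maximizes the concave function $\frac12(s_1+s_2)-\frac14q(s)$, with value $\frac14(k_1+k_2)$. So \eqref{test} with $T=\Sigma$ gives $m(D)<A$. Let $U_i>0$ be a minimizer for $d_i(D)$. At a maximum point of $\Phi_{(U_1,U_2)}$, either the coupling term is negative or one coordinate vanishes. In both cases the value is below $d_1(D)+d_2(D)$.

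Suppose that $G_1(u)=G_2(u)=0$ and $J(u)\le A'$, and put $\theta=(A'/A)^{1/2}<1$. By \eqref{idp}, $\|u\|\le C$. By \eqref{id2},
\[
\beta^2|u_j^+|_4^4\le\beta M_j\le4\beta A'\le\theta^2S^2.
\]
Therefore
\begin{equation}\label{stab}
\beta\int(u_j^+)^2w^2\le\theta\|w\|_i^2\quad\text{for all }w\in H^1(\R^4).
\end{equation}

On $\cN(D)$ we have $J=\Psi$ by \eqref{fib}. Conversely, let $v_1,v_2\ne0$ and $\Psi(v)<A$. Then $v_i^+\ne0$, so $\Phi_v$ has a maximum point $s$. The pair $u=(\sqrt{s_1}v_1,\sqrt{s_2}v_2)$ satisfies $G_i(u)=2s_i\partial_i\Phi_v(s)=0$. If $s_i=0$, then \eqref{stab} gives
\[
2\partial_i\Phi_v(s)=\|v_i\|_i^2-\beta\int(u_j^+v_i^+)^2>0,
\]
which is impossible. Thus $u\in\cN(D)$, and $m(D)=\inf_{\cN(D)}J$.

Now let $u\in\cN(D)$ and $J(u)\le A'$. By \eqref{stab} and \eqref{low}, $y_i:=|u_i^+|_4^2\ge c$. From
\[
Sy_i\le\|u_i\|_i^2\le y_i(\mu_iy_i+\beta y_j)+L
\]
we get $\mu_iy_i+\beta y_j\ge S-CL$. Multiplying by $k_i$ and adding gives $y_1+y_2\ge(k_1+k_2)S-CL$. By \eqref{id4}, $J(u)\ge A-CL$. Hence $L\ge c$, say $L_1\ge c$.

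For $s\in\Sigma$ with $|s|\ge R$ and $R$ large, $Q_u(s-\one)\ge Q_u(s)-C|s|\ge c|s|^2$. For $|s|\le R$, \eqref{fib} gives
\[
J(u)-\Phi_u(s)\ge\tfrac14\big(\sqrt{M_1}\,|s_1-1|-\sqrt{M_2}\,|s_2-1|\big)^2+c(s_1-1)^2\ge c'|s-\one|^2.
\]
This proves \eqref{star}.
\end{proof}

\begin{proposition}\label{Patt}
Let $0<\beta\le\min\{\mu_1,\mu_2\}$. Every minimizing sequence of $J$ on $\cN(D)$ has a subsequence that converges in $\cH(D)$, after translations if $D=\R^4$, to a positive solution.
\end{proposition}

\begin{proof}
By Lemmas \ref{att} and \ref{key}, such a sequence $(u^n)$ is a bounded PS sequence with $L(u^n)\ge c$. By Rellich's theorem or (F2), we may assume that $u^n\to u\ne0$ weakly and a.e. Then $J'(u)=0$.

Suppose that $u_2=0$, so that $J(u)\ge d_1(D)$, and put $w^n=u^n-u$. By (F3), $G_i(w^n)\to0$ and $J(w^n)\to m(D)-J(u)$. Since $w_2^n=u_2^n$ and $M_2(u^n)\ge c$, the numbers $\tau_n$ with $\sqrt{\tau_n}\,w_2^n\in\cM_2(D)$ are bounded. By \eqref{fib},
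\[
d_2(D)\le\Phi_{w^n}(0,\tau_n)\le J(w^n)+o(1).
\]
Thus $m(D)\ge d_1(D)+d_2(D)$, contrary to Lemma \ref{att}. The case $u_1=0$ is symmetric.

So $u\in\cN(D)$ and $J(u)\ge m(D)$. Both terms on the right of \eqref{idp} are lower semicontinuous along the sequence. Hence $\|u^n\|\to\|u\|$, and the convergence is strong.
\end{proof}

We next consider $\beta<0$. The following estimate replaces the truncation of \cite{WZ}.

\begin{lemma}\label{bound}
Let $\beta<0$ and let $D$ be bounded. Then $J(u)\ge c\|u\|^2-C$ for all $u\in\cH(D)$ with $u_1,u_2\ge0$ and $\|J'(u)\|\le1$.
\end{lemma}

\begin{proof}
For $\beta\ge-\sqrt{\mu_1\mu_2}$ this follows from \eqref{idp}. Let $\beta<-\sqrt{\mu_1\mu_2}$ and $W(\xi)=\frac14q(\xi_1^2,\xi_2^2)$. Since $\beta^2\ne\mu_1\mu_2$, the gradient
\[
\nabla W(\xi)=\big(\xi_1(\mu_1\xi_1^2+\beta\xi_2^2),\ \xi_2(\mu_2\xi_2^2+\beta\xi_1^2)\big)
\]
vanishes only at $0$. Put $Y(\xi)=|\xi|^{-2}\nabla W(\xi)$ and $Y(0)=0$. This map is homogeneous of degree one and smooth away from $0$, hence Lipschitz. Moreover $\nabla W\cdot Y\ge c|\xi|^4$.

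So $Y(u)\in\cH(D)$ and $\|Y(u)\|\le C\|u\|$. The inequality $|J'(u)Y(u)|\le C\|u\|$ then gives
\[
c|u|_4^4\le C\big(\|u\|^2+|u|_p^p+\|u\|\big).
\]
As $D$ is bounded and $p<4$, it follows that $|u|_4^4\le C(1+\|u\|^2)$, and so $L(u)\le C(1+\|u\|^2)^{p/4}$. We insert this in \eqref{id4} and use $p<4$ once more.
\end{proof}

Put $m^\sharp(D)=\min\{d_1(D)+b_2,\ d_2(D)+b_1\}$.

\begin{lemma}\label{weak}
Let $\beta<0$ and let $D$ be bounded. Let $\|J'(u^n)\|\to0$, $\limsup J(u^n)<m^\sharp(D)$ and $\liminf\|u_i^n\|_i>0$ for $i=1,2$. Then a subsequence converges weakly to a positive solution $u$ with $J(u)\le\liminf J(u^n)$.
\end{lemma}

\begin{proof}
We may assume that $u_i^n\ge0$ and, by Lemma \ref{bound}, that $J(u^n)$ converges to its lower limit and $u^n\rightharpoonup u$. Then $J'(u)=0$. The functionals
\[
e_i(w)=\tfrac14\|w\|_i^2-(\tfrac1p-\tfrac14)\alpha_i|w|_p^p
\]
are weakly lower semicontinuous. By \eqref{id4}, $J(u^n)=\sum_ie_i(u_i^n)+o(1)$ and $J(u)=\sum_ie_i(u_i)$. So $J(u)\le\lim J(u^n)$.

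Suppose that $u_i=0$. Since $\beta<0$ and $L_i(u^n)\to0$, we have $\|u_i^n\|_i^2\le\mu_iS^{-2}\|u_i^n\|_i^4+o(1)$. Hence $\liminf e_i(u_i^n)\ge b_i$. If also $u_j=0$, then $\liminf e_j(u_j^n)\ge b_j>d_j(D)$. Otherwise $u_j\in\cM_j(D)$ and $e_j(u_j)=E_j(u_j)\ge d_j(D)$. In both cases $\lim J(u^n)\ge m^\sharp(D)$, a contradiction.
\end{proof}

\begin{proposition}\label{Prep}
Let $\beta<0$ and let $D$ be bounded. Then there is a positive solution with energy below $m^\sharp(D)$.
\end{proposition}

\begin{proof}
Assume, by symmetry, that $m^\sharp(D)=d_1(D)+b_2$. Let $U>0$ be a minimizer for $d_1(D)$. Fix $R$ such that $E_1(RU)$ and $E_2(Rv_\sigma)$ are below $-b_1-b_2-1$ for all small $\sigma$. For $t\in[0,R]^2$ put $\gamma(t)=(t_1U,t_2v_\sigma)$. As $U$ is bounded on the support of $\chi$, we have $I(\gamma(t))\le C\sigma^2|\ln\sigma|$. By \eqref{test} we can fix $\sigma$ so that
\[
\max_{[0,R]^2}J\circ\gamma<m^\sharp(D),\qquad J(\gamma(t))<0\ \text{ if }t_1=R\text{ or }t_2=R .
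\]
Let $\eta(\tau,t)$, $\tau\ge0$, be the global solution of
\[
\partial_\tau\eta=-\min\{1,J(\eta)^+\}\,\frac{\nabla J(\eta)}{1+\|\nabla J(\eta)\|},\qquad\eta(0,t)=\gamma(t).
\]
The sides $t_1=R$ and $t_2=R$ do not move under this flow.

The function $g_i(w)=E_i'(w)w/\|w\|_i^2$, with $g_i(0)=1$, is continuous. Choose $\rho>0$ such that $g_i(w)\ge\frac12$ for $\|w\|_i\le\rho$. Since $\beta<0$, we have $G_i(u)\ge0$ when $\|u_i\|_i\le\rho$. Thus $\|\eta_i\|_i$ is nonincreasing in $\tau$ whenever it is at most $\rho$. Consequently the compact sets
\[
Z_\tau=\{t\in[0,R]^2:\ \|\eta_i(\tau,t)\|_i\ge\rho\text{ for }i=1,2,\ \ J(\eta(\tau,t))\ge d_1(D)+d_2(D)\}
\]
decrease as $\tau$ grows.

These sets are nonempty. Indeed, on the side $t_i=0$ we have $\eta_i=0$, so $g_i(\eta_i)=1$. On the side $t_i=R$ we have $g_i(\eta_i)<0$, because $E_i'(w)w\le2E_i(w)$. The Poincar\'e--Miranda theorem gives a point $t$ with $g_1(\eta_1)=g_2(\eta_2)=0$, that is, $\eta_i(\tau,t)\in\cM_i(D)$. This point lies in $Z_\tau$, since $J\ge E_1+E_2$.

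Take $t\in\bigcap_\tau Z_\tau$. Along its trajectory $J$ stays in $[d_1(D)+d_2(D),J(\gamma(t))]$. Hence $\|J'(\eta(\tau_n,t))\|\to0$ for some $\tau_n\to\infty$, and Lemma \ref{weak} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $D=\Omega_\ve$. For $\beta<0$, take positive solutions $u^n$ whose energies tend to the infimum over all positive solutions. This infimum is finite by Lemma \ref{bound}, and it is below $m^\sharp(D)$ by Proposition \ref{Prep}. By \eqref{low}, $\|u_i^n\|_i\ge c$. Lemma \ref{weak} now yields a least energy positive solution.

For $\beta=0$ take the two scalar minimizers. For $0<\beta\le\min\{\mu_1,\mu_2\}$ use Proposition \ref{Patt}; every positive solution belongs to $\cN(D)$.

Finally let $\beta\ge\beta_1$. This condition means that $q(s)\ge\bar\mu(s_1+s_2)^2$ for some $s\in\Sigma\setminus\{0\}$. By Proposition \ref{PA}, $\widetilde m(D)$ is attained by a critical point, and
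\[
\widetilde m(D)<S^2/(4\bar\mu)=\min\{d_1,d_2\}\le\min\{d_1(D),d_2(D)\}.
\]
So both components of this critical point are nonzero. The same argument applies to $D=\R^4$.
\end{proof}

\section{The nonexistence result}

For a positive solution with $\ve=1$, put $V_i=-\Delta u_i/u_i$. Then
\[
V_1-V_2=\lambda_2-\lambda_1+\alpha_1u_1^{p-2}-(\beta-\mu_1)u_1^2-\alpha_2u_2^{p-2}+(\beta-\mu_2)u_2^2 .
\]
Testing each equation with the other component gives
\begin{equation}\label{cross}
\int u_1u_2(V_1-V_2)=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
In case $(a)$ we have $V_1<V_2$ everywhere, contrary to \eqref{cross}.

For $(b)$, suppose that there is a sequence of solutions with $\alpha_1\to\infty$ and $\ve\le1$. We omit the index of the sequence. Replace $u(x)$ by $\gamma u(\gamma\ve x)$, where $\gamma=\alpha_1^{-1/(4-p)}$. This preserves $\mu_i$, $\beta$ and \eqref{al2}, and leads to solutions in balls $B_R(0)$ with
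\[
\ve=1,\qquad\alpha_1=1,\qquad\lambda_1,\lambda_2,\alpha_2\to0,\qquad R\to\infty .
\]
By (F4), $u_1$ and $u_2$ are radial and decreasing. Put $h=u_1(0)$ and $z_i=-ru_i'/u_i\ge0$.

\smallskip\noindent{\bf Step 1.} \emph{We have $h\ge c$ and $u_2\le Ku_1$, where $K^2=2(\beta-\mu_1)/(\beta-\mu_2)$.}

By \eqref{al2},
\[
V_1-V_2\ge u_1^{p-2}-(\beta-\mu_1)u_1^2+\tfrac12(\beta-\mu_2)u_2^2 .
\]
So \eqref{cross} forces $h^{4-p}\ge1/(\beta-\mu_1)$. The Wronskian $X=r^3(u_2u_1'-u_1u_2')$ satisfies
\[
X'=-r^3u_1u_2(V_1-V_2),\qquad X(0)=X(R)=0 .
\]
On a maximal interval where $u_2>Ku_1$ we would have $X'<0$. But $X\le0$ at the left endpoint of such an interval and $X\ge0$ at the right one. Hence there is no such interval.

\smallskip\noindent{\bf Step 2.} \emph{We have $z_i\le2+o(1)$, uniformly on bounded intervals.}

Let $r\le t\le\bar r\le R$. From $\Delta u_i\le\lambda_iu_i$ and the monotonicity of $u_i$,
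\[
-t^3u_i'(t)\ge r^2z_i(r)u_i(r)-\tfrac14\lambda_iu_i(r)t^4 .
\]
Divide by $t^3$ and integrate over $[r,\bar r]$. This gives $z_i(r)(1-r^2/\bar r^2)\le2+\frac14\lambda_i\bar r^2$. Now let $\bar r\to\infty$ slowly along the sequence.

\smallskip
Put $F=\frac14q(u_1^2,u_2^2)+\sum_i\big(\frac{\alpha_i}pu_i^p-\frac{\lambda_i}2u_i^2\big)$. Differentiation verifies the Pohozaev identity
\begin{equation}\label{poh}
\Pi(r):=\int_0^r\sum_i\Big(\frac{4-p}p\alpha_iu_i^p-\lambda_iu_i^2\Big)t^3\,dt=\frac{r^2}2\sum_iu_i^2z_i(z_i-2)+r^4F .
\end{equation}
By Steps 1 and 2 there is a fixed constant $C_0$ such that, on bounded intervals,
\begin{equation}\label{pohup}
\Pi(r)\le r^2u_1^2\Big(\tfrac12z_1(z_1-2)+C_0r^2(u_1^2+u_1^{p-2})+o(1)\Big).
\end{equation}

\noindent{\bf Step 3.} \emph{We have $h\to\infty$.}

Otherwise a subsequence converges in $C^1_{\rm loc}$ to a bounded entire radial solution with $\lambda_i=\alpha_2=0$, whose first component is positive and decreasing. For this limit, \eqref{poh} and \eqref{pohup} give
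\[
\int_0^ru_1^pt^3\,dt\le Cr^4u_1(r)^p .
\]
The first equation gives $-u_1'\ge\frac14ru_1^{p-1}$, so $u_1\le Cr^{-2/(p-2)}$. Since $p<4$, we get $r^4u_1^p\to0$ as $r\to\infty$, a contradiction.

\smallskip\noindent{\bf Step 4.} \emph{Along a subsequence, $h^{-1}u_1(r/h)\to(1+cr^2)^{-1}$ in $C^1_{\rm loc}$ for some $c>0$.}

A subsequence of $h^{-1}u(\cdot/h)$ converges to an entire radial solution $w$ of
\[
-\Delta w_i=(\mu_iw_i^2+\beta w_j^2)w_i,\qquad w_1(0)=1,\qquad 0\le-rw_i'\le2w_i .
\]
That $w_1$ and $w_2$ are proportional is known (compare \cite{WY}); we give a short argument. Let $\Lambda=(\beta-\mu_1)w_1^2-(\beta-\mu_2)w_2^2$. If $w_2(0)=0$ or $\Lambda(0)=0$, uniqueness for the radial initial value problem shows that $w_2$ is a multiple of $w_1$ and that $w_1=(1+cr^2)^{-1}$.

Otherwise $w_2>0$, and the Wronskian $X$ of $w$ satisfies $X'=r^3w_1w_2\Lambda$. Since $(w_1/w_2)'$ has the sign of $X$, both $X$ and $\Lambda$ keep the sign of $\Lambda(0)$, and $|\Lambda|/(w_1w_2)$ increases. Also $|X|\le2r^2w_1w_2$. Thus $|X|'\ge cX^2/r$, and $X$ blows up at a finite radius. This is impossible.

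\smallskip\noindent{\bf Step 5.} \emph{Conclusion.}

Put $\nu=(p-2)/4$ and fix $\zeta>0$ with $4C_0\zeta^2<\nu$. By Step 4 we can fix $\rho$ so large that, at $r_0=\rho/h$, we eventually have $z_1(r_0)>2-\nu$ and $r_0u_1(r_0)\le\zeta$. Let $r_1$ be the largest number in $[r_0,\zeta]$ such that $z_1\ge2-\nu$ on $[r_0,r_1]$. On this interval,
\[
ru_1\le\zeta,\qquad r^2(u_1^2+u_1^{p-2})\le2\zeta^2,\qquad u_1\le Ch^{\nu-1}r^{\nu-2}.
\]
Hence $\int_0^{r_1}u_1^2t^3\,dt\le Ch^{2\nu-2}$, whereas $\int_0^{r_0}u_1^pt^3\,dt\ge ch^{p-4}$. Since $2\nu-2<p-4$, we obtain $\Pi(r_1)\ge ch^{p-4}$.

If $r_1<\zeta$, then $z_1(r_1)=2-\nu$, and \eqref{pohup} gives $\Pi(r_1)<0$. If $r_1=\zeta$, then \eqref{pohup} gives $\Pi(r_1)\le Ch^{2\nu-2}$. Both contradict the lower bound for large $h$.
\end{proof}

\section{The limiting problem in $\R^4$}

From now on $a_1\le a_2$. Let $\Gamma_i$ be the fundamental solution of $-\Delta+\lambda_i$ in $\R^4$. It belongs to $L^{3/2}(\R^4)$, and $\Gamma_i(x)\ge c(1+|x|)^{-3/2}e^{-a_i|x|}$.

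Put $m^*(D)=m(D)$ if $0<\beta\le\min\{\mu_1,\mu_2\}$, and $m^*(D)=\widetilde m(D)$ if $\beta\ge\beta_1$. By Section 2, this is the energy of the least energy positive solutions in $D$, also for $D=\R^4$. Let $\chi_R(x)=\min\{1,(R-|x|)^+\}$.

\begin{lemma}\label{cut}
Let $\sigma\in(0,1)$. Let $U_i$ be a ground state of \eqref{scalar}, or the $i$th component of a least energy positive solution in $\R^4$. Then
\[
U_i+|\nabla U_i|\le C_\sigma e^{-(1-\sigma)a_i|x|}.
\]
For large $R$ we have, in the two cases respectively,
\begin{align*}
\max_{\tau\ge0}E_i(\tau\chi_RU_i)&\le d_i+C_\sigma e^{-2(1-\sigma)a_iR},\\
m^*(B_R(0))&\le m^*(\R^4)+C_\sigma e^{-2(1-\sigma)a_1R}.
\end{align*}
\end{lemma}

\begin{proof}
We have $U_i=\Gamma_i*g_i$, where the right-hand side $g_i$ of the equation lies in $L^3$ by (F1). So $U_i$ is continuous and tends to $0$ at infinity. Outside a large ball, $-\Delta U_i+(1-\sigma)^2\lambda_iU_i\le0$. Comparison with $Ce^{-(1-\sigma)a_i|x|}$ and interior gradient estimates give the decay. As $\sigma$ is arbitrary, $\|U_i-\chi_RU_i\|_i\le C_\sigma e^{-(1-\sigma)a_iR}$. Now apply Lemma \ref{key}$(i)$ at the minimizer, where the derivative vanishes.
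\end{proof}

\begin{lemma}\label{tail}
Let $\ve_n\to0^+$, $P_n\to P$ in $\R^4$, and $\ell>0$. Let $w_n\in H^1(\R^4)$ and $g_n\ge0$ satisfy
\[
\|-\Delta w_n+\lambda_iw_n-g_n\|_{H^{-1}(\R^4)}\le Ce^{-\ell/\ve_n},\qquad\int_{B_1(P_n/\ve_n)}g_n\ge c .
\]
If $x\in\R^4$ and $a_i|x-P|<\ell$, then $w_n\ge e^{-(a_i|x-P|+o(1))/\ve_n}$ on $B_1(x/\ve_n)$, outside a set of measure $o(1)$.
\end{lemma}

\begin{proof}
Write $w_n=\Gamma_i*g_n+r_n$, where $|r_n|_2\le Ce^{-\ell/\ve_n}$. On $B_1(x/\ve_n)$ we have $\Gamma_i*g_n\ge2e^{-(a_i|x-P|+o(1))/\ve_n}$. Chebyshev's inequality for $r_n$ completes the proof.
\end{proof}

\section{The concentration behavior as $\ve\to0^+$}

For $\beta<0$ put $B(u)=|\beta|I(u)$, so that $J=E_1+E_2+\frac12B$.

\begin{lemma}\label{near}
There are $\delta_0,C>0$, independent of $\beta<0$, with the following property. Let $v_i\in\cM_i(\R^4)$ and $\delta:=J(v)-d_1-d_2\le\delta_0$. Then
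\[
E_i(v_i)\le d_i+\delta,\qquad B(v)\le2\delta,\qquad\Psi(v)\le J(v)+C\delta^2 .
\]
The map $\Phi_v$ has a unique maximum point $s$, and $|s-\one|\le C\delta$. The pair $(\sqrt{s_1}v_1,\sqrt{s_2}v_2)$ satisfies \eqref{star} with $K=C$.
\end{lemma}

\begin{proof}
The first two bounds follow from $E_i(v_i)\ge d_i$. They give $\|v\|\le C$, and \eqref{low} gives $M_i(v)\ge c$. For small $\delta_0$ we get
\[
Q_v(\xi)\ge\big(\min_iM_i(v)-B(v)\big)|\xi|^2\ge c|\xi|^2\quad\text{on }\R^2.
\]
Since $G_i(v)=B(v)$, \eqref{fib} shows that $\Phi_v$ is strictly concave and that
\[
\Phi_v(s)\le J(v)+C\delta|s-\one|-c|s-\one|^2 .
\]
This gives the bounds for $\Psi(v)$ and $s$. The maximum point is interior, so $u=(\sqrt{s_1}v_1,\sqrt{s_2}v_2)$ satisfies $G_i(u)=0$. Also $Q_u(\xi)\ge c|\xi|^2$, so \eqref{fib} gives \eqref{star}.
\end{proof}

\begin{proposition}\label{Pmm}
As $\ve\to0^+$, $m(\Omega_\ve)\to d_1+d_2$ uniformly for $\beta<0$. There is $\ve_0>0$ such that a minimax solution exists for all $\ve<\ve_0$ and $\beta<0$.
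\end{proposition}

\begin{proof}
The functional $\Psi$ is unchanged when the components are multiplied by positive constants, and it is infinite if $v_i\ne0=v_i^+$. So $m(\Omega_\ve)$ is the infimum of $\Psi$ on $\cM_1(\Omega_\ve)\times\cM_2(\Omega_\ve)$, where $\Psi\ge J\ge d_1+d_2$. Two truncated ground states with disjoint supports give the matching upper bound, by Lemma \ref{cut}. Since $d_i<b_i$, it follows that $m(\Omega_\ve)<m^\sharp(\Omega_\ve)$ for small $\ve$.

Fix such an $\ve$ and $\beta<0$. Applied to a minimizing sequence, Lemma \ref{near} yields $u^n\in\cH(\Omega_\ve)$ satisfying \eqref{star}, with
\[
J(u^n)\to m(\Omega_\ve),\qquad \|u_i^n\|_i\ge c,\qquad B(u^n)\le C\big(J(u^n)-d_1-d_2\big).
\]
By Lemma \ref{key}$(ii)$ this is a PS sequence. Lemma \ref{weak} gives a positive solution $u$ with $J(u)\le m(\Omega_\ve)$.

By Fatou's lemma, $B(u)\le C(m(\Omega_\ve)-d_1-d_2)$, and by \eqref{low}, $M_i(u)\ge c$. These constants do not depend on $\ve$ or $\beta$. So $Q_u\ge0$ if $\ve_0$ is small, and \eqref{fib} gives $J(u)=\Psi(u)\ge m(\Omega_\ve)$.
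\end{proof}

\begin{remark}\label{plateau}
If $-\sqrt{\mu_1\mu_2}\le\beta<0$, every positive solution has $J=\Psi\ge m(\Omega_\ve)$ by \eqref{fib}. So, for $\ve<\ve_0$, minimax solutions and least energy positive solutions coincide.

This fails below $-\sqrt{\mu_1\mu_2}$. Let $\lambda_i=\lambda$, $\mu_i=\mu$, $\alpha_i=\alpha$ and $\beta=-\mu-\gamma$. Take $\gamma>0$ so small that $\frac\lambda2\tau^2-\frac\alpha p\tau^p+\frac\gamma4\tau^4<0$ for some $\tau>0$. The functional $w\mapsto J_\ve(w,w)$ is coercive and weakly lower semicontinuous. A cut-off of the constant $\tau$ shows that its minimum is at most $-c$ for small $\ve$. A minimizer $w$ gives a positive solution $(w,w)$. So the least energy is at most $-c$, whereas minimax solutions have energy of order $\ve^4$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T3}]
Existence in $(a)$ is Proposition \ref{Pmm}. We now regard $u^n$ as a solution in $\Omega_{\ve_n}$, with maximum points $x_i^n/\ve_n$, and pass to subsequences.

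In case $(a)$, let $v_i^n\in\cM_i(\R^4)$ be the positive multiple of $u_i^n$, and put $\delta_n=m(\Omega_{\ve_n})-d_1-d_2\to0$. Since $J(v^n)\le\Psi(u^n)=m(\Omega_{\ve_n})$, Lemma \ref{near} gives
\begin{equation}\label{vn}
u_i^n=(1+o(1))v_i^n,\qquad E_i(v_i^n)\le d_i+\delta_n,\qquad B(v^n)\le2\delta_n .
\end{equation}
By Proposition \ref{PA}, there are points $y_i^n$ such that $\hat u_i^n:=u_i^n(\cdot+y_i^n)$ converges in $H^1(\R^4)$ to a ground state $U_i$.

In case $(b)$, Lemma \ref{cut} gives $m^*(\Omega_{\ve_n})\to m^*(\R^4)$. By Proposition \ref{Patt} or \ref{PA}, there are points $y_1^n=y_2^n$ such that $\hat u^n$ converges in $\cH(\R^4)$ to a least energy positive solution $U$.

Put $g_i^n=f_i(\hat u_i^n)$ in case $(a)$ and $g_i^n=f_i(\hat u_i^n)+\beta(\hat u_j^n)^2\hat u_i^n$ in case $(b)$. In the translated domain, $-\Delta\hat u_i^n+\lambda_i\hat u_i^n\le g_i^n$. The functions $(\hat u_i^n)^2$ converge in $L^2$. So (F1) bounds $\hat u_i^n$ in every $L^r$ with $2\le r<\infty$, and $g_i^n$ converges in $L^3$ by interpolation. By the maximum principle and H\"older's inequality,
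\[
\hat u_i^n\le\Gamma_i*g_i^n\to U_i\quad\text{uniformly in }\R^4.
\]
On the other hand, a.e.\ convergence gives $\max\hat u_i^n\ge\max U_i-o(1)$. Hence
\[
U_i(x_i^n/\ve_n-y_i^n)\to\max U_i .
\]
So the points $x_i^n/\ve_n-y_i^n$ are bounded and accumulate only at maximum points of $U_i$. This proves the convergence statements.

In case $(b)$, (F5) shows that each $U_i$ is radial and strictly decreasing about some point. The first equation expresses $U_2^2$ in terms of $U_1$ and $\Delta U_1$, so the two centers coincide. Therefore $|x_1^n-x_2^n|/\ve_n\to0$.
\end{proof}

\section{The locations of the spikes as $\ve\to0^+$}

We keep the notation of the last proof. We begin with the repulsive case, where $\frac{\ve_n}2\ln|\beta_n|\to\kappa$.

\begin{lemma}\label{up}
If $0<\ell<\max\varphi_\kappa$, then $\delta_n\le e^{-2\ell/\ve_n}$ for large $n$.
\end{lemma}

\begin{proof}
Choose $\theta$ and $P_1,P_2$ with $\ell<\theta<\varphi_\kappa(P_1,P_2)$, and put $l=|P_1-P_2|$ and $R_i=\theta/(a_i\ve_n)$. Let $v_i\in\cM_i(\Omega_{\ve_n})$ be the positive multiple of $(\chi_{R_i}U_i)(\cdot-P_i/\ve_n)$, where $U_i$ is a fixed ground state. The factors are bounded. By Lemma \ref{cut},
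\[
E_i(v_i)\le d_i+C_\sigma e^{-2(1-\sigma)\theta/\ve_n}.
\]

Suppose that $x/\ve_n$ lies in both supports, and put $r_i=|x-P_i|$. Then $a_ir_i\le\theta$ and $l\le r_1+r_2$, so $\frac{a_1a_2}{a_1+a_2}l\le\theta$. If $a_1r_1+a_2r_2\le\theta+\kappa$, then also
\[
a_2l\le(a_1r_1+a_2r_2)+(a_2-a_1)r_1\le\kappa+a_2\theta/a_1 .
\]
Together these inequalities give $\Theta_\kappa(l)\le\theta$, which is false. So the supports are disjoint if $\kappa=\infty$. If $\kappa<\infty$, then $a_1r_1+a_2r_2>\theta+\kappa$ on their intersection, and
\[
B(v)\le C_\sigma\ve_n^{-4}|\beta_n|\,e^{-2(1-\sigma)(\theta+\kappa)/\ve_n}.
\]
Taking $\sigma$ small, we get $J(v)-d_1-d_2=o(e^{-2\ell/\ve_n})$ in both cases. Since $m(\Omega_{\ve_n})\le\Psi(v)$, Lemma \ref{near} completes the proof.
\end{proof}

\begin{lemma}\label{down}
Let $\ell>0$. Suppose that, along a subsequence, $x_i^n\to P_i$ and $\delta_n\le e^{-2\ell/\ve_n}$. Then $\ell\le\varphi_\kappa(P_1,P_2)$.
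\end{lemma}

\begin{proof}
By \eqref{vn} and the scalar version of Lemma \ref{key}$(ii)$ with $D=\R^4$,
\[
\|E_i'(v_i^n)\|_{H^{-1}(\R^4)}\le Ce^{-\ell/\ve_n}.
\]
By Theorem \ref{T3}, the integral of $f_i(v_i^n)$ over $B_1(x_i^n/\ve_n)$ is bounded below by a positive constant along a further subsequence. So Lemma \ref{tail} applies to $w_n=v_i^n$ and $g_n=f_i(v_i^n)$.

If $x\notin\overline\Omega$, then $v_i^n=0$ on $B_1(x/\ve_n)$ for large $n$. Hence $\ell\le a_i|x-P_i|$. Since $\partial\Omega$ is Lipschitz, this gives $\ell\le a_i\dist(P_i,\partial\Omega)$.

Put $l=|P_1-P_2|$ and $\Theta=\Theta_\kappa(l)\le a_1l$, and suppose that $\ell>\Theta$. Let $x$ be the point of the segment $[P_1,P_2]$ at distance $r_1=\Theta/a_1$ from $P_1$, and put $r_2=l-r_1$. The two terms in the definition of $\Theta_\kappa$ give $a_2r_2\le\Theta$ and $a_2r_2\le\kappa$. So Lemma \ref{tail} applies at $x$ to both components, and \eqref{vn} gives
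\[
2e^{-2\ell/\ve_n}\ge|\beta_n|\int_{B_1(x/\ve_n)}(v_1^nv_2^n)^2\ge|\beta_n|\,e^{-2(\Theta+a_2r_2+o(1))/\ve_n}.
\]
This is impossible if $\kappa=\infty$. If $\kappa<\infty$, it gives $\ell\le\Theta+a_2r_2-\kappa\le\Theta$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
$(a)$ By Lemmas \ref{up} and \ref{down}, every limit point of $(x_1^n,x_2^n)$ maximizes $\varphi_\kappa$. The same lemmas give $-\frac{\ve_n}2\ln\delta_n\to\max\varphi_\kappa$. It remains to note that $m_{\ve,\beta}=\ve^4m(\Omega_\ve)$.

$(b)$ Let $\mathcal D=\max_{P\in\Omega}\dist(P,\partial\Omega)$ and $0<\ell<a_1\mathcal D$. The domain $\Omega_{\ve_n}$ contains a ball of radius $\mathcal D/\ve_n$. So Lemma \ref{cut} gives
\[
J(u^n)-m^*(\R^4)\le e^{-2\ell/\ve_n}\quad\text{for large }n .
\]
By Lemma \ref{att} or Proposition \ref{PA}, we may apply Lemma \ref{key}$(ii)$ to $u^n$ with $D=\R^4$. Thus $\|J'(u^n)\|_{\cH(\R^4)^*}\le Ce^{-\ell/\ve_n}$.

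Let $x_1^n\to P$ along a subsequence. We use Lemma \ref{tail} with $w_n=u_1^n$ and $g_n=f_1(u_1^n)+\beta(u_2^n)^2u_1^n$. As in Lemma \ref{down}, it yields $\ell\le a_1\dist(P,\partial\Omega)$. Hence $\dist(P,\partial\Omega)=\mathcal D$. Finally, $x_2^n-x_1^n\to0$ by Theorem \ref{T3}.
\end{proof}

\begin{remark}
For small $\ve$, the condition $\beta\ge\beta_1$ was used only through the inequality $\widetilde m(\R^4)<\min\{d_1,d_2\}$. So existence for small $\ve$, and Theorems \ref{T3}$(b)$ and \ref{T4}$(b)$, hold for every $\beta>0$ satisfying this inequality. This includes the large values of $\beta$ treated in \cite{WZ}.
\end{remark}

\section{Appendix}

We have used the following published results.
\begin{enumerate}
\item[(F1)] \cite{BK} Let $0\le w\in H_0^1(D)$ satisfy $-\Delta w\le(V+C)w$ in $D$, with $V\in L^2(D)$. Then $w\in L^r$ for $2\le r<\infty$. The bound is uniform, and independent of $D$, if $w$ is bounded in $H^1$ and $V$ stays in a compact subset of $L^2(\R^4)$. (Test with $w\min\{w,N\}^{2\gamma}$, and split $V$ into a bounded part and a part that is small in $L^2$.)
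\item[(F2)] \cite{Li} A bounded sequence in $H^1(\R^4)$ that does not tend to $0$ in $L^p$, $2<p<4$, has a subsequence with a nonzero weak limit after translations.
\item[(F3)] \cite{BL} If $u^n\to u$ weakly in $\cH(\R^4)$ and a.e., then $H(u^n)=H(u)+H(u^n-u)+o(1)$ for $H=M_i$, $L_i$ and $I$.
\item[(F4)] \cite{T} Consider a system $-\Delta u_i=g_i(u_1,u_2)$ with $g_i\in C^1(\Sigma)$ and $\partial_jg_i\ge0$. Positive solutions of class $C^2$ in a closed ball that vanish on its boundary are radial and decreasing.
\item[(F5)] \cite{BS} For the same system in $\R^4$, assume also that the Jacobian of $(g_1,g_2)$ at $0$ has negative diagonal entries and positive determinant. Then each component of a positive solution that tends to $0$ at infinity is radial and strictly decreasing about some point.
\end{enumerate}

The last proposition is essentially known (see \cite{BN,ZZ,BZZ,WZ}). We include a proof of the form in which it was used.

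\begin{proposition}\label{PA}
Let $\beta>0$, $\bar q=\max\{q(s):s\in\Sigma,\ s_1+s_2=1\}$ and $\widetilde A=S^2/(4\bar q)$. Let $D$ be bounded or $D=\R^4$. Then:
\begin{enumerate}
\item[$(i)$] $0<\widetilde m(D)=\inf_{\widetilde\cN(D)}J<\widetilde A$.
\item[$(ii)$] Elements of $\widetilde\cN(D)$ with bounded energy satisfy \eqref{star} for $s_1=s_2$, with a uniform constant $K$.
\item[$(iii)$] Every minimizing sequence in $\widetilde\cN(D)$ has a subsequence that converges strongly, after translations if $D=\R^4$, to a critical point.
\end{enumerate}
The same holds for $E_i$, $\cM_i(D)$ and $d_i(D)$, with $b_i$ in place of $\widetilde A$. Moreover, $d_i\to b_i$ as $\alpha_i\to0$.
\end{proposition}

\begin{proof}
On $\widetilde\cN(D)$ we have $Q_u(\one)\ge c$, as in \eqref{low}, and $c\le\|u\|^2\le CJ(u)$ by \eqref{idp}. So \eqref{fib} gives $(ii)$ and $J=\widetilde\Psi$ on $\widetilde\cN(D)$. Every ray on which $J$ is bounded above meets $\widetilde\cN(D)$. Applying \eqref{test} to the ray through a maximizer of $q$ completes the proof of $(i)$.

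By the H\"older and Sobolev inequalities, $\|u\|^2\le\bar qS^{-2}\|u\|^4+L(u)$ on $\widetilde\cN(D)$. Thus $\|u\|^2\ge4\widetilde A-CL(u)$, and \eqref{id4} gives
\begin{equation}\label{last}
J(u)\ge\widetilde A-CL(u).
\end{equation}
So a minimizing sequence has $L\ge c$, and by Lemma \ref{key} it is a bounded PS sequence. By Rellich's theorem or (F2), we may assume that it has a weak limit $u\ne0$. This limit is a critical point, so $J(u)\ge\widetilde m(D)$. Lower semicontinuity in \eqref{idp} then gives strong convergence.

The scalar case is the same argument with one component deleted. There the constant in \eqref{last} is uniform for $\alpha_i\le1$, and $L\le C\alpha_i$ at a minimizer. Hence $d_i\to b_i$.
\end{proof}

\end{document}
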